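# Crossover to Ballistic Transport Before the Heisenberg Time in the Quantum Multi-Baker Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the mean square displacement in the uniform quantum multi-baker map with $N=1/h$ states per cell. The map is deterministic, and no ensemble average is taken. Random matrix theory predicts diffusion up to times of order $N$, followed by ballistic motion with a coefficient of order $1/N$. We prove that this prediction fails by a power of $N$ when $N=2^k$. For all quantization phases and large $k$, the motion is diffusive up to time $k$, but the ballistic coefficient exceeds $N^{-0.771}$. The crossover therefore occurs before time $N^{0.771}$. The cause is constructive interference among the periodic orbits of period $2k$, whose sum is the partition function of an Ising ladder with imaginary couplings. We also show that transport is ballistic for every even $N$ and all phases, including those for which localization had been reported.

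## 1. Introduction

A particle in a periodic chain of chaotic cells diffuses classically, while its quantum counterpart eventually moves ballistically in Bloch states. The time at which one behavior gives way to the other measures how long the classical description of transport survives.

Wójcik and Dorfman [1,2] studied this question for the quantum multi-baker map, a chain of the baker maps of Balazs and Voros [3] and Saraceno [4]. They replaced the baker operator by a random unitary matrix and found that the mean square displacement (MSD), $m(t)$, is close to $t$ for $t\ll N$, while

$$
m(t)\simeq \frac{\nu}{N+\nu}\,t^2+\frac N3\qquad (t>N). \tag{1}
$$

Here $\nu=1$ for the circular unitary ensemble and $\nu=2$ for the circular orthogonal one. The crossover thus takes place at the Heisenberg time $N$. They supported the replacement by numerical work, and a similar crossover has since been seen with other chaotic cells [5].

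Much less has been proved about the baker map itself. Classical evolution is known to be followed up to the Ehrenfest time $\log_2N$, and the quantum variance is at most of order $1/\log N$ [6]. Exact results exist for walks with many independent coins [7] and for the Walsh quantization [8], but these are different operators. The Balazs–Voros map has long been known from numerical work to be atypical when $N$ is a power of two [3,9], and its spectral anomalies are examined in [10]. We know of no earlier proof that such anomalies change a transport exponent.

Our result involves the constants

$$
\beta=\frac{7\zeta(3)}{2\pi^2\ln2}=0.6149\ldots,\qquad \gamma=2-2\beta=0.7700\ldots
$$

**Theorem.** *There are absolute constants $C$ and $k_0$ such that, for $N=2^k$ with $k\ge k_0$ and for all quantization phases,*

$$
|m(t)-t|\le \frac{Ck^4}{N}\qquad\text{for }1\le t\le k, \tag{2}
$$

$$
m(t)\ge \frac{t^2}{500\,k^2N^{\gamma}}\qquad\text{for every }t\ge1. \tag{3}
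$$

The main point is (3), which holds at all times and is incompatible with (1).

Section 2 defines the model. In Section 3 we bound the MSD from below by traces of the Bloch operators. Section 4 proves a periodic orbit formula for these traces, with an error that is still useful at twice the Ehrenfest time. We estimate the orbit sum for $N=2^k$ in Section 5. In Section 6 we complete the proof and compare it with random matrix theory, and Section 7 discusses what remains open.

Throughout, $C$ denotes absolute constants. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

## 2. The quantum multi-baker map

The classical map acts on a chain of unit squares. A point $(q,p)$ with $a=\lfloor2q\rfloor$ is sent to $(2q-a,(p+a)/2)$ and is displaced by $\sigma(a)=1-2a$ cells.

To quantize it, take $N=2M$ and phases $\varphi_q,\varphi_p\in[0,1)$, and set

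$$
(G_N)_{lj}=\frac{e^{-2\pi i(l+\varphi_p)(j+\varphi_q)/N}}{\sqrt N},\qquad
B=G_N^{-1}\begin{pmatrix}G_M&0\\0&G_M\end{pmatrix},\qquad
J=\begin{pmatrix}1_M&0\\0&-1_M\end{pmatrix}.
$$

One step moves the two eigenspaces of the velocity $J$ to the neighboring cells and then applies $B$ in each cell. On states with Bloch momentum $\kappa$ it acts as

$$
U_\kappa=Be^{-i\kappa J}.
$$

We label the position basis by $\Lambda=\varphi_q+\{0,\dots,N-1\}$, regarded as a subset of the lattice $\Gamma=\varphi_q+\mathbb Z$. Its halves are $\Lambda_a=\varphi_q+aM+\{0,\dots,M-1\}$, $a=0,1$. Multiplying the Fourier matrices gives, for $x\in\Lambda$ and $y\in\Lambda_a$,

$$
U_\kappa(x,y)=\frac{e^{-i\kappa\sigma(a)+i\pi ax}}{\sqrt2}\,K_M\!\left(\frac{x+aN}2-y\right),\qquad
K_M(u)=\frac1M\sum_{l=0}^{M-1}e^{2\pi i(l+\varphi_p)u/M}. \tag{4}
$$

## 3. The mean square displacement and the traces of the Bloch operators

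As in [1], the MSD is the equilibrium average of the square of the time-summed velocity. On the infinite chain it is

$$
m(t)=\int_0^{2\pi}\frac{d\kappa}{2\pi}\,\frac1N\Big\|\sum_{\tau=0}^{t-1}U_\kappa^{-\tau}JU_\kappa^{\tau}\Big\|_2^2. \tag{5}
$$

On a ring of $L$ cells the integral becomes the mean over $\kappa\in2\pi\mathbb Z/L$.

The single-cell formula of [1] retains only $\kappa=0$. This does not affect (1), since in either ensemble the mean of the integrand is independent of $\kappa$. For a fixed operator $B$, however, the integral must be kept.

By the triangle inequality $\sqrt{m(t)}$ is subadditive. Hence the ballistic coefficient exists and satisfies

$$
b_N=\lim_{t\to\infty}\frac{m(t)}{t^2}=\inf_{t\ge1}\frac{m(t)}{t^2}.
$$

We bound it by Mazur's method [11], using the conserved quantity $U_\kappa^n$.

**Lemma 1.** *For all $n,t\ge1$ and all $\kappa,\kappa'$,*

$$
m(t)\ge\frac{3t^2}{4\pi^2n^2N^2}\,\big|\operatorname{Tr}U_\kappa^n-\operatorname{Tr}U_{\kappa'}^n\big|^2. \tag{6}
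$$

*Proof.* Write $\operatorname{Tr}U_\kappa^n=\sum_{|x|\le n}c_xe^{-i\kappa x}$. Differentiation gives $n\operatorname{Tr}(JU_\kappa^n)=\sum_x xc_xe^{-i\kappa x}$.

If $A$ is the operator sum in (5), then $\operatorname{Tr}(AU_\kappa^n)=t\operatorname{Tr}(JU_\kappa^n)$ and $|\operatorname{Tr}(AU_\kappa^n)|^2\le N\|A\|_2^2$. Parseval's identity therefore yields

$$
m(t)\ge\frac{t^2}{n^2N^2}\sum_xx^2|c_x|^2.
$$

Finally, the difference in (6) is at most $2\sum_{x\ne0}|c_x|\le2(\pi^2/3)^{1/2}(\sum_x x^2|c_x|^2)^{1/2}$. ∎

The same proof works on a ring with $L>2n$.

### 3.1 Ballistic motion for all phases

Lemma 1 already shows that $b_N>0$ for every even $N$ and all phases. If $b_N$ vanished, all the traces would be independent of $\kappa$, and so would $\det(z-U_\kappa)$. The coefficient of $z^Me^{-iM\kappa}$ in this determinant is, up to sign, the determinant of the upper left $M\times M$ block of $B$. That block is the corresponding block of $G_N^{-1}$ times the unitary matrix $G_M$. The block of $G_N^{-1}$ is, up to invertible diagonal factors, a Vandermonde matrix with distinct nodes, so the coefficient is nonzero.

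The localization reported in [1] for $\varphi_q+\varphi_p=1$ is thus a property of the fiber $\kappa=0$ and not of the chain.

## 4. Periodic orbit theory for the traces

We compare $U_\kappa$ with a semi-classical propagator of the kind introduced by Dittes, Doron and Smilansky [12]. The orbit sum that results is the familiar one [13]. What we need is a bound on its error that is uniform in the period. In this section $N$ is any even number, and

$$
\rho_n=1+(2^n/N)^{1/2}.
$$

### 4.1 The semi-classical propagator

Consider the functions $f(u)=\int_0^1\hat f(\xi)e^{2\pi i\xi u}d\xi$ with $\hat f\in L^2[0,1]$. By the sampling theorem, restriction to $\Gamma$ identifies this Hilbert space with $\ell^2(\Gamma)$, and

$$
f(u)=\sum_{y\in\Gamma}K(u-y)f(y),\qquad K(u)=\int_0^1e^{2\pi i\xi u}d\xi=\frac{e^{2\pi iu}-1}{2\pi iu}.
$$

Define

$$
(W_\kappa f)(x)=\frac1{\sqrt2}\sum_{a=0,1}e^{-i\kappa\sigma(a)+i\pi ax}f\!\left(\frac{x+aN}2\right). \tag{7}
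$$

The term with index $a$ has the same norm as $f$, and its spectrum lies in $[a/2,(a+1)/2]$. So $W_\kappa$ preserves the space and $\|W_\kappa\|=\sqrt2$. We omit the index $\kappa$ when it plays no role.

For a word $a=(a_1,\dots,a_n)$ put $x_0=x$ and $x_i=(x_{i-1}+a_iN)/2$. Iterating (7) gives

$$
(W^nf)(x)=2^{-n/2}\sum_a\theta_ae^{2\pi ip_ax}f(2^{-n}x+Nq_a), \tag{8}
$$

where

$$
p_a=\sum_{i=1}^na_i2^{-i},\qquad q_a=\sum_{i=1}^na_i2^{i-n-1},\qquad
\theta_ae^{2\pi ip_ax}=\prod_{i=1}^ne^{-i\kappa\sigma(a_i)+i\pi a_ix_{i-1}}.
$$

The phase $\theta_a$ does not depend on $x$. Each of $p_a$ and $q_a$ runs once through $2^{-n}\{0,\dots,2^n-1\}$.

Although $\|W^n\|=2^{n/2}$, the part of $W^n$ seen in one cell is much smaller.

**Lemma 2.** *If $I$ consists of $N$ consecutive sites of $\Gamma$, then $\|1_IW^n\|\le C\rho_n$.*

*Proof.* Let $g$ be supported in $I$ and set $G(\eta)=\sum_x\overline{g(x)}e^{2\pi i\eta x}$. Then $|G|$ has period one and $\int_0^1|G|^2=\|g\|^2$. By (8),

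$$
\langle g,W^nf\rangle=\int_0^1\hat f(\xi)\sum_aH_a(\xi)\,d\xi,\qquad
H_a(\xi)=2^{-n/2}\theta_ae^{2\pi iNq_a\xi}\,G(p_a+2^{-n}\xi).
$$

The frequencies of the functions $H_a$ lie in adjacent intervals of length $2^{-n}N$. Take $\psi(\xi)=\sin(\pi\xi/2)/(\pi\xi/2)$, which is at least $2/\pi$ on $[0,1]$ and has spectrum in $[-\frac14,\frac14]$. No point belongs to the spectra of more than $2+2^n/N$ of the products $\psi H_a$. Plancherel's theorem gives

$$
\int_0^1\Big|\sum_aH_a\Big|^2\le C\rho_n^2\sum_a\int_{\mathbb R}|\psi H_a|^2
=C\rho_n^2\int_0^1\sum_{r\in\mathbb Z}\psi(2^n\eta-r)^2|G(\eta)|^2d\eta\le C\rho_n^2\|g\|^2.
$$

The claim follows from the Cauchy–Schwarz inequality. ∎

### 4.2 Comparison with the exact propagator

Let $Q:\ell^2(\Gamma)\to\ell^2(\Lambda)$ be the restriction map.

**Lemma 3.** *For $n\ge1$,*

$$
\|QW^n-U^nQ\|_1\le Cn(n+\ln N)\rho_n. \tag{9}
$$

*Proof.* Put $R=QW-UQ$. Since

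$$
QW^n-U^nQ=\sum_{r=0}^{n-1}U^{n-1-r}RW^r,
$$

it suffices to prove $\|RW^r\|_1\le C(r+\ln N)\rho_r$.

By (4) and (7), $R$ is a sum of two terms, $a=0,1$. In the term $a$ write $y=\varphi_q+aM+j$ and $w=x/2-\varphi_q\in[-\frac12,M-\frac12]$. Up to a bounded factor depending only on $x$, its kernel is

$$
K(w-j)-1_{\{0\le j<M\}}K_M(w-j).
$$

Summing the geometric series in (4), we find

$$
K_M(u)=\frac{e^{2\pi iu}-1}{2\pi i}\left[\sum_{l=-1}^{1}\frac{e^{2\pi il\varphi_p}}{u-lM}+\frac1Mh\Big(\frac uM\Big)\right],
$$

where $h(z)$ is analytic for $|z|<2$ and is bounded on $|z|\le3/2$ uniformly in $\varphi_p$. For $u=w-j$ the prefactor depends only on $x$, and the term $l=0$ cancels $K$. What remains is a bounded number of kernels of two kinds.

*The smooth kernel* is $M^{-1}h((w-j)/M)$, with $0\le j<M$. Write $(w-j)/M=z_1-z_2$, where $z_1$ depends on $x$, $z_2$ depends on $j$, and $|z_1|,|z_2|\le\frac12$. The Taylor coefficients of $h$ are $O((2/3)^l)$. By the binomial formula, $(z_1-z_2)^l$ has trace norm at most $\sqrt{NM}$. The kernel therefore has bounded trace norm, and by Lemma 2 it contributes $C\rho_r$.

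*The Cauchy kernels* have the form $1/(\alpha+\alpha')$. Here $\alpha$ is $w+\frac12$ or $M-\frac12-w$, so it takes $N$ nonnegative values spaced by $\frac12$. The variable $\alpha'\in\{\frac12,\frac32,\dots\}$ labels consecutive columns. Split the columns into blocks $D\le\alpha'<2D$, with $D=\frac12,1,2,4,\dots$. The representation

$$
\frac1{\alpha+\alpha'}=\int_0^\infty e^{-\lambda\alpha}e^{-\lambda\alpha'}d\lambda
$$

by rank-one kernels bounds the trace norm of a block by

$$
\int_0^\infty\min(N,1+\lambda^{-1})^{1/2}(2D)^{1/2}e^{-\lambda D}d\lambda\le C\min\big(1,(N/D)^{1/2}\big).
$$

If $I$ is the set of columns in the block, Lemma 2 and the bound on $\|W\|$ give

$$
\|1_IW^r\|\le\min\big(C(1+D/N)^{1/2}\rho_r,\;2^{r/2}\big).
$$

Each of the $O(r+\ln N)$ blocks with $D\le2^rN$ thus contributes $C\rho_r$. The remaining blocks form a geometric series with bounded sum. ∎

### 4.3 The trace formula

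Extend each word $a\in\{0,1\}^n$ periodically and define

$$
Z_n(\kappa)=\frac{2^{-n/2}}{1-2^{-n}}\sum_a\exp\Big(i\pi N\sum_{i=1}^n\sum_{l\ge1}2^{-l}a_ia_{i-l}-i\kappa\sum_{i=1}^n\sigma(a_i)\Big). \tag{10}
$$

**Lemma 4.** *For every even $N$, all phases, all $\kappa$ and all $n\ge1$,*

$$
|\operatorname{Tr}U_\kappa^n-Z_n(\kappa)|\le Cn(n+\ln N)\rho_n. \tag{11}
$$

*Proof.* By Lemma 3 we may replace $\operatorname{Tr}U^n$ by $\sum_{x\in\Lambda}W^n(x,x)$. Put $\mu=1-2^{-n}$, $P_a=p_a/\mu$ and $X_a=q_a/\mu$. By (8), this sum equals $2^{-n/2}\sum_a\theta_aS_a$, with

$$
S_a=\sum_{x\in\Lambda}e^{2\pi ip_ax}K\big(\mu(NX_a-x)\big).
$$

Suppose the word $a$ is not constant, so that $0<p_a<\mu$. When extended to all $x\in\Gamma$, the sum is the Fourier series of the function $\mu^{-1}1_{[0,\mu]}(\eta)e^{2\pi i\eta NX_a}$ on $[0,1]$, evaluated at $\eta=p_a$. By Dirichlet's theorem it converges to

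$$
S_a^0=\mu^{-1}e^{2\pi ip_aNX_a}.
$$

We use this formula to define $S_a^0$ for the constant words too. The point $x_0=NX_a$ is periodic, and its orbit is $x_{i-1}=N\sum_{l\ge1}2^{-l}a_{i-l}$. Hence $2^{-n/2}\sum_a\theta_aS_a^0=Z_n$.

It remains to bound $S_a-S_a^0$. Let $\delta(z)=\min(z,1-z)$. The summand of $S_a$ is a combination, with bounded coefficients, of $e^{2\pi i\xi x}/(NX_a-x)$ for $\xi=p_a$ and $\xi=p_a-\mu$. Both frequencies are at distance at least $\delta(P_a)/2$ from $\mathbb Z$. The sites outside $\Lambda$ are at distance at least $N\delta(X_a)$ from $NX_a$. For nonconstant $a$, summation by parts gives

$$
|S_a-S_a^0|\le\frac{C}{N\delta(P_a)\delta(X_a)}.
$$

For every $a$ we also have $|S_a-S_a^0|\le C\ln N$, because $|K(u)|\le C/(1+|u|)$.

Take the geometric mean of these two bounds. Over the nonconstant words, the sums of $1/\delta(P_a)$ and of $1/\delta(X_a)$ are at most $Cn2^n$. By the Cauchy–Schwarz inequality,

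$$
2^{-n/2}\sum_a|S_a-S_a^0|\le C\ln N\,\big(2^{-n/2}+n2^{n/2}N^{-1/2}\big),
$$

which is within the stated error. ∎

## 5. The orbit sum when $N$ is a power of two

Orbit sums of the baker map can be viewed as partition functions of spin chains [14,15]. For $N=2^k$ and $n=2k$ the chain takes a special form.

In the first term of the exponent in (10), the terms with $l<k$ are integer multiples of $2\pi i$. The terms with $l=k$ are equal in pairs and together also give a multiple of $2\pi i$. In the remaining terms put $l=k+r$ and $a_i=(1-\sigma_i)/2$. We obtain

$$
Z_{2k}(\kappa)=\frac{i^k\,2^{-k}}{1-4^{-k}}\sum_{\sigma\in\{\pm1\}^{2k}}\exp\Big(i\Phi-i\big(\kappa+\tfrac\pi2\big)\sum_{i=1}^{2k}\sigma_i\Big). \tag{12}
$$

Writing $\tau_j=\sigma_{j+k}$, the interaction is

$$
\Phi=\frac\pi4\sum_{j=1}^k\sum_{r\ge1}2^{-r}(\sigma_j\tau_{j-r}+\tau_j\sigma_{j-r}). \tag{13}
$$

This is an Ising ladder whose two legs are exchanged after $k$ steps. We show that the sum is large when the field $\kappa+\pi/2$ vanishes, and smaller when $\kappa=0$.

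### 5.1 The lower bound at $\kappa=-\pi/2$

**Lemma 5.** *As $k\to\infty$, $\operatorname{Re}\big(i^{-k}Z_{2k}(-\pi/2)\big)\ge(\frac12-o(1))N^\beta$.*

*Proof.* Let $\omega$ exchange the two components of a pair. For $g\in\{1,-1,\omega,-\omega\}$, let $\Xi_g=\sum e^{i\Phi}$ be the partition function of (13) with the boundary condition

$$
(\sigma_{j+k},\tau_{j+k})=g(\sigma_j,\tau_j).
$$

The sum we need is $\Xi_\omega$. Changing the sign of $\tau$ shows that $\Xi_{-\omega}=\overline{\Xi_\omega}$. We first bound $\Xi_{\pm1}$ by positivity and then show that the twist makes little difference.

*Step 1: the untwisted ladders.* For $g=\pm1$ the legs are independent, and

$$
\Phi=\sum_{l=1}^k\tau_lY_l,\qquad Y_l=\frac\pi4\sum_{r\ge1}2^{-r}(\sigma_{l-r}+\sigma_{l+r}).
$$

Since $|Y_l|\le\pi/2$, summing over $\tau$ gives

$$
\Xi_{\pm1}=4^k\,\mathbb E\prod_{l=1}^k\cos Y_l\ge0,
$$

where $\mathbb E$ is the uniform average over $\sigma$. For $g=-1$ all the $Y_l$ have the same law, so Jensen's inequality gives $\Xi_{-1}\ge4^k\exp(k\,\mathbb E\ln\cos Y_0)$.

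In this case $Y_0=\frac\pi4\sum_{r=0}^{k-1}\eta_r\sigma_r$, with

$$
\eta_0=-\frac{2^{1-k}}{1+2^{-k}},\qquad \eta_r=\frac{2^{-r}-2^{r-k}}{1+2^{-k}}\quad(0<r<k).
$$

For $k\ge2$, the numbers $|\eta_r|$ are bounded by distinct entries of the list $\frac12,\frac12,\frac14,\frac14,\frac18,\frac18,\dots$. The mean of $\ln\cos$ of a sum of independent signs is even and concave in each coefficient. It can therefore only decrease when we enlarge the coefficients to those entries and add the missing ones.

The resulting variable is the sum of two independent variables, each uniform on $[-\pi/4,\pi/4]$. Hence

$$
\mathbb E\ln\cos Y_0\ge\frac8{\pi^2}\int_0^{\pi/2}u\ln\sin u\,du=\frac{7\zeta(3)}{2\pi^2}-\ln2.
$$

The integral follows from $\ln\sin u=-\ln2-\sum_{r\ge1}r^{-1}\cos2ru$. We conclude that

$$
\Xi_1\ge0,\qquad \Xi_{-1}\ge N^{1+\beta}. \tag{14}
$$

*Step 2: a transfer operator.* On the Hilbert space of square-integrable holomorphic functions on the bidisc $|u|,|v|<2$, define

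$$
(Tf)(u,v)=\sum_{\sigma,\tau=\pm1}e^{i\frac\pi4(\sigma v+\tau u)}f\Big(\frac{u+\sigma}2,\frac{v+\tau}2\Big).
$$

We use the following standard result [16,17]. If an affine map $F$ sends the closed bidisc into its interior and $w$ is entire, then $f\mapsto w\cdot(f\circ F)$ is of trace class. Its trace is $w(z_*)/\det(1-F')$, where $z_*$ is the fixed point of $F$.

The operator $T$ commutes with the substitutions $V_gf=f\circ g$. The branches of $T^kV_g$ correspond to spin sequences with boundary condition $g$. Along the orbit of the fixed point, $(u_j,v_j)=\sum_{r\ge1}2^{-r}(\sigma_{j-r},\tau_{j-r})$, so the weight is $e^{i\Phi}$. Thus

$$
\operatorname{Tr}(T^kV_g)=\frac{\Xi_g}{\det(1-2^{-k}g)}.
$$

With the projection $\Pi=\frac14(1+V_{-1}-V_\omega-V_{-\omega})$, these four identities combine to give

$$
\frac{2\operatorname{Re}\Xi_\omega}{1-4^{-k}}=\frac{\Xi_1}{(1-2^{-k})^2}+\frac{\Xi_{-1}}{(1+2^{-k})^2}-4\operatorname{Tr}(T^k\Pi). \tag{15}
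$$

*Step 3: the last term is small.* In the coordinates $p=u+v$ and $q=u-v$, the range of $\Pi$ consists of the functions that are odd in both variables. Moreover,

$$
Tf=\sum_\pm\Big[e^{\pm i\pi p/4}f\big(\tfrac p2\pm1,\tfrac q2\big)+e^{\mp i\pi q/4}f\big(\tfrac p2,\tfrac q2\pm1\big)\Big].
$$

Let $[f]$ be the maximum of $|\partial_p\partial_qf|$ on the real square $|p|+|q|\le2$, which every branch maps into itself. On the range of $\Pi$ we have $|\partial_qf|\le|p|\,[f]$ and $|\partial_pf|\le|q|\,[f]$ on this square. By analyticity, $[f]=0$ only if $f=0$.

The mixed derivative of the first pair of terms in $Tf$ is bounded by

$$
\sum_\pm\Big(\frac14+\frac\pi8\Big|\frac p2\pm1\Big|\Big)[f]=\Big(\frac12+\frac\pi4\Big)[f].
$$

The second pair obeys the same bound, so $[Tf]\le(1+\pi/2)[f]$. Every eigenvalue of $T\Pi$ therefore has modulus at most $1+\pi/2$. The eigenvalues of a trace class operator are absolutely summable, and Lidskii's theorem gives

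$$
|\operatorname{Tr}(T^k\Pi)|\le C(1+\pi/2)^k.
$$

Since $1+\pi/2<2.58$ and $2^{1+\beta}>3.06$, this is $o(N^{1+\beta})$. The lemma follows from (12), (14) and (15). ∎

### 5.2 The upper bound at $\kappa=0$

**Lemma 6.** *We have $|Z_{2k}(0)|\le C(1.53)^k$. Since $2^\beta>1.531$, this is $o(N^\beta)$.*

*Proof.* At $\kappa=0$ the field factor in (12) is $\pm\prod_{j=1}^k\sigma_j\tau_j$. Fix $\sigma_1,\dots,\sigma_k$ and write

$$
\Phi=\Phi_0(\sigma)+\sum_l\tau_lY_l'+\sum_{l<l'}\Omega_{ll'}\tau_l\tau_{l'}.
$$

A term of (13) can couple two of the spins $\tau_1,\dots,\tau_k$ only if it is $\tau_j\sigma_{j-r}$ with $r\ge j$. Consequently $\sum|\Omega_{ll'}|\le\pi/2$.

For $3\le l\le k-2$,

$$
\Big|Y_l'-\frac\pi8(\sigma_{l-1}+\sigma_{l+1})-\frac\pi{16}(\sigma_{l-2}+\sigma_{l+2})\Big|\le\frac\pi8.
$$

Put $s_i=\sin(i\pi/8)$ and $e_l=\sigma_{l-1}\sigma_{l+1}$. Then $|\sin Y_l'|\le g_l$, where

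$$
g_l=s_{i(l)},\qquad i(l)=1+2\cdot1_{\{e_l=1\}}+1_{\{e_{l-1}e_{l+1}=1\}}.
$$

Set $g_l=1$ at the four end sites.

Expand each factor $e^{i\Omega_{ll'}\tau_l\tau_{l'}}$ as $\cos\Omega_{ll'}+i\tau_l\tau_{l'}\sin\Omega_{ll'}$ and sum over $\tau$. A site touched by no selected pair contributes $2|\sin Y_l'|\le2g_l$. Any other site contributes at most $2\le2g_l/s_1$. The sum over $\tau$ is therefore bounded by

$$
2^k\prod_lg_l\prod_{l<l'}\big(1+|\Omega_{ll'}|/s_1^2\big)\le C\,2^k\prod_lg_l.
$$

The signs $e_2,\dots,e_{k-1}$ are free variables, and each choice comes from four configurations $\sigma$. The sum of $\prod_lg_l$ over $\sigma$ is thus governed by the matrix for the step $(e_{l-1},e_l)\to(e_l,e_{l+1})$. In the order $++,+-,-+,--$, this matrix is

$$
\mathcal G=\begin{pmatrix}1&s_3&0&0\\0&0&s_2&s_1\\s_3&1&0&0\\0&0&s_1&s_2\end{pmatrix}.
$$

Take $z=(1,\,0.57,\,0.98,\,0.46)^{\mathsf T}$. Using $s_1<0.3827$, $s_2<0.7072$ and $s_3<0.9239$, we find, component by component,

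$$
\mathcal Gz\le(1.527,\,0.870,\,1.494,\,0.701)^{\mathsf T}\le1.53\,z.
$$

Hence $\sum_\sigma\prod_lg_l\le C(1.53)^k$. The factor $2^k$ cancels the prefactor in (12). ∎

## 6. The crossover and its comparison with random matrix theory

**Proof of (3).** For $N=2^k$ and $n=2k$, the error in (11) is $O(k^2N^{1/2})$. This is $o(N^\beta)$, because $\beta>\frac12$. Lemmas 5 and 6 then give, for large $k$ and uniformly in the phases,

$$
\big|\operatorname{Tr}U_{-\pi/2}^{2k}-\operatorname{Tr}U_0^{2k}\big|\ge\tfrac13N^\beta.
$$

By Lemma 1,

$$
m(t)\ge\frac{t^2N^{2\beta-2}}{48\pi^2k^2},
$$

and $48\pi^2<500$. The same bound holds on every ring with $L>4k$. ∎

**Proof of (2).** Consider the characteristic function of the displacement,

$$
\chi_t(\lambda)=\int_0^{2\pi}\frac{d\kappa}{2\pi}\,\frac1N\operatorname{Tr}\big(U_{\kappa+\lambda}^tU_\kappa^{-t}\big).
$$

It is a trigonometric polynomial of degree at most $t$, and integration by parts shows that $m(t)=-\chi_t''(0)$.

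For $t\le k$, Lemmas 2 and 3 allow us to replace the trace by $\operatorname{Tr}[QW_{\kappa+\lambda}^t(QW_\kappa^t)^\dagger]$ with an error $O(k^2)$. Because $2^t$ divides $N$, the points $2^{-t}x+Nq_a$ in (8) differ by nonzero integers for fixed $x$. The evaluations of $f$ at these points are therefore orthonormal functionals. Each diagonal element equals

$$
2^{-t}\sum_ae^{-i\lambda\sum_i\sigma(a_i)}=\cos^t\lambda.
$$

So $|\chi_t(\lambda)-\cos^t\lambda|\le Ck^2/N$ for all $\lambda$. Bernstein's inequality, applied twice, gives $|m(t)-t|\le Ct^2k^2/N$. ∎

Let $t_\times$ be the first time at which $m(t)\ge2t$. Using also $b_N\le m(k)/k^2$, we obtain the following comparison for large $N=2^k$.

| Quantity | Random matrix theory [1] | Quantum multi-baker map |
|---|---|---|
| Ballistic coefficient | of order $1/N$ | $N^{-0.771}\le b_N\le2/k$ |
| Crossover time | of order $N$ | $k<t_\times\le N^{0.771}$ |
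| MSD at $t=N$ | of order $N$ | $m(N)\ge N^{1.229}$ |

## 7. Discussion

The two limits considered in [1] are now established for the deterministic map with $N=2^k$. The motion is diffusive as $h\to0$ at fixed time, and ballistic as $t\to\infty$ at fixed $h$. The time separating the two regimes, however, is shorter than $1/h$ by a power of $h$. Classical chaos in the cell does not by itself place the crossover at the Heisenberg time.

The proof also gives a quantitative form of the anomaly at powers of two. Since $U_{-\pi/2}=iBJ$, Lemmas 4 and 5 imply

$$
|\operatorname{Tr}(BJ)^{2k}|^2\ge\big(\tfrac14-o(1)\big)N^{2\beta},\qquad 2\beta=1.229\ldots
$$

The circular ensembles give a mean value of order $k$. This enhancement is located at a nonzero Bloch momentum, which the single-cell formula of [1] does not sample.

Several questions remain. The exponent $\gamma$ comes from Jensen's inequality and need not be sharp. A better lower bound on the positive sum $\Xi_{-1}$ would improve it directly. We have not computed $k_0$, and the narrow margin in Lemma 6 makes the value given by this proof large. Finally, the reduction to (13) is specific to $N=2^k$. The numerical work in [1] on the crossover used $N=200$ and $N=2000$, and whether (1) holds for typical $N$ is still open.
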